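\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumptions}[theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GG}{\mathscr G}
\newcommand{\DD}{\mathscr D}
\newcommand{\LL}{\mathscr L}
\newcommand{\II}{\mathscr I}
\newcommand{\BB}{\mathcal B}
\newcommand{\FF}{\mathcal F}
\newcommand{\JJ}{\mathcal J}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}

\title[Irreversible birth-and-death dynamics in continuum]{Irreversible birth-and-death dynamics in continuum: uniform free-energy decay and motion on the attractor}
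\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study birth-and-death processes in $\R^d$ with unit death rate and a bounded, translation-invariant, finite-range birth rate. We do not assume detailed balance, only that one translation-invariant Gibbs point process is stationary. The excess free energy then decays at a universal rate, $O((\log t)^{-1/(d-1)})$ for $d\ge2$, also under phase coexistence. All weak limit points of all translation-invariant initial laws are Gibbs. The translation-invariant Gibbs measures form exactly the global attractor, and the dynamics acts on it as an invertible flow. This flow is trivial for $d\le2$. For every $d\ge3$ we construct a uniformly elliptic process for which it rotates the pure phases, so that the process has a time-periodic orbit.
\end{abstract}

\maketitle

\section{Introduction}

Gibbs point processes describe interacting particles in thermal equilibrium, and their existence, uniqueness and phase transitions have been studied for decades \cite{Ru69,De19}. Much less is known about how an infinite continuum system reaches equilibrium, especially when several phases coexist. Spatial birth-and-death processes are the basic model for this question. For bounded finite-range rates they can be constructed from any initial configuration \cite{GK06}.

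\subsection{Reversible dynamics}
In the uniqueness regime, relaxation can be obtained from spectral gaps; see \cite{BCC02,GJM26}. For arbitrary temperature, Jahnel, K\"oppl, Steenbeck and Zass \cite{JKSZ25} carried the free-energy method of Holley \cite{Ho71} and Sullivan \cite{Su76} over to the continuum. For uniformly elliptic reversible rates they showed that the specific relative entropy does not increase. They also showed that a translation-invariant initial law of finite specific entropy has only Gibbs limit points. A de Bruijn identity \cite{JKSZ26} and a transport geometry \cite{EHS26} for reversible dynamics followed. The argument of \cite{JKSZ25} gives no rate, and its authors ask what remains true without reversibility and without ellipticity.

\subsection{Dynamics without detailed balance}
Consider a Markov chain on a finite set, with rates $r$ and stationary law $\nu$, and let $f_t\nu$ be its law at time $t$. With $\psi(a,a')=a\log(a/a')-a+a'\ge0$,
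\[
-\frac{\dd}{\dd t}\,\nu[f_t\log f_t]=\sum_{x,y}\nu(x)\,r(x,y)\,\psi\big(f_t(x),f_t(y)\big).
\]
No reversibility is used here, and every transition contributes a non-negative term. For infinite lattice systems, K\"unsch \cite{Ku84} proved that if one translation-invariant stationary measure is Gibbs, then all are. The corresponding qualitative statement for limit points is in \cite{JK19,JK23}. Without translation invariance, see \cite{HS77,JK25} for reversible systems in $d\le2$, and \cite{MT26} for stationary product measures.

Entropy cannot see motion \emph{within} the set of Gibbs measures. Such motion does occur for driven continuous spins \cite{MS11} and for discrete spins with long-range rates \cite{JK14}. Physical arguments predict that short-range systems can oscillate in this way only for $d\ge3$ \cite{GMSB93}.

\subsection{Contributions of this work}
We treat finite-range birth-and-death processes that have a stationary Gibbs point process. The interactions include those of \cite{JKSZ25}, and also hard spheres and Strauss processes.

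Theorem~\ref{thm:rate} gives an explicit rate for the decay of the excess free energy. Its constant depends only on the dimension, the range and a bound on the rates. To our knowledge no rate covering phase coexistence was available in the continuum, even under detailed balance. Theorem~\ref{thm:attractor} proves the attractor property with no condition on the entropy or the intensity of the initial law. It also identifies the attractor and shows that the dynamics is invertible on it. Theorem~\ref{thm:motion} determines the dimensions in which the attractor can move: one stationary Gibbs measure forces all the others to be stationary if and only if $d\le2$.

The rate comes from a functional inequality, valid at all temperatures, that bounds the free energy by the entropy dissipated through deaths alone. The other two theorems use the fact that, on Gibbs measures, the generator depends linearly on the deviation from detailed balance. Time can therefore be reversed within the same class of processes, and a continuous symmetry can be generated by births and deaths alone.

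\subsection{Outline of the paper}
Section~\ref{sec:setting} contains the setting and the results. In Section~\ref{sec:strategy} we state the auxiliary results and deduce the theorems from them. Sections~\ref{sec:dynamics} and~\ref{sec:entropy} collect basic estimates on the dynamics and on the entropy. Sections~\ref{sec:dissipation} and~\ref{sec:static} prove the two inequalities behind the rate. Section~\ref{sec:current} bounds the fluctuations of the irreversible current, and Section~\ref{sec:rotor} constructs the periodic example.

\section{Setting and main results}\label{sec:setting}

\subsection{Point process formalism}
Let $\Omega$ be the space of locally finite counting measures on $\R^d$, with the vague topology. We write $\eta_\Lambda$ for the restriction of $\eta$ to $\Lambda$, $N_\Lambda$ for its number of points, and $\FF_\Lambda$ for the $\sigma$-algebra it generates. Translations are denoted by $\theta_z$. A subscript $\theta$ on a set of laws selects the translation-invariant ones. Cubes are half-open and axis-parallel, and $B_R(x)$ is a closed ball.

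Let $\BB$ be the set of bounded measurable local functions, and put $D_xf(\eta)=f(\eta+\delta_x)-f(\eta)$. Laws $\mu_k$ converge \emph{locally} to $\mu$ if $\mu_k[f]\to\mu[f]$ for all $f\in\BB$. This implies weak convergence. For bounded $\Lambda$, let $\lambda_\Lambda=\sum_{n\ge0}\dd x_1\cdots\dd x_n/n!$ be the Lebesgue--Poisson measure. The density of the marginal $\mu_\Lambda$ with respect to $\lambda_\Lambda$ is the Janossy density of $\mu$.

Fix $K\ge2$ and $R\ge1$, and let $\Lambda^+$ be the closed $R$-neighbourhood of $\Lambda$. Unless stated otherwise, constants $c,C$ depend only on $d,K,R$.

\subsection{Gibbs point processes}
We specify the interaction by its Papangelou intensity $\kappa(x,\eta)$, the Boltzmann factor for adding $x$ to $\eta$.

\begin{assumptions}\label{ass:kappa}
The measurable function $\kappa:\R^d\times\Omega\to[0,K]$ has the following properties.
\begin{enumerate}[(i)]
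\item It is translation invariant, and $\kappa(x,\eta)$ depends only on $\eta_{B_R(x)}$.
\item $\kappa(x,\eta)\kappa(y,\eta+\delta_x)=\kappa(y,\eta)\kappa(x,\eta+\delta_y)$.
\item If $\kappa(x,\eta)>0$, then $\kappa(x,\eta)\ge K^{-1-\eta(B_R(x))}$, and $\kappa(x,\eta')>0$ for all $\eta'\le\eta$.
\end{enumerate}
\end{assumptions}

For $\xi=\delta_{x_1}+\dots+\delta_{x_n}$ put $\kappa(\xi|\eta)=\prod_i\kappa(x_i,\eta+\delta_{x_1}+\dots+\delta_{x_{i-1}})$. By (ii), the order does not matter. A configuration is \emph{admissible} if $\kappa(\xi|\emptyset)>0$ for all its finite subconfigurations $\xi$.

The set $\GG$ of Gibbs point processes consists of the laws $\rho$ that satisfy the GNZ equations
\[
\rho\Big[\sum_{x\in\eta}F(x,\eta-\delta_x)\Big]=\rho\Big[\int\kappa(x,\eta)F(x,\eta)\,\dd x\Big],\qquad F\ge0 .
\]
They are equivalent to the DLR equations \cite{De19}: for bounded $B$, the law of $\eta_B$ given $\eta_{B^c}=\zeta$ is
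\[
\gamma_B^\zeta(\dd\xi)=Z^{-1}\kappa(\xi|\zeta)\,\lambda_B(\dd\xi),\qquad 1\le Z\le\e^{K|B|}.
\]
In particular, whatever lies outside $B$, the set $B$ is empty with conditional probability at least $\e^{-K|B|}$.

Let $\DD$ be the set of laws that are supported on admissible configurations and satisfy the Ruelle bound: for every $n$, the $n$-th factorial moment measure is at most $K^n\dd x_1\cdots\dd x_n$. The set $\DD$ contains the law of the empty configuration. By Lemma~\ref{lem:regular} and \eqref{eq:erase} below, it is invariant and attracts every initial law. We regard laws on configurations in $\Lambda$ as laws on $\Omega$ with no points outside $\Lambda$.

\subsection{Birth-and-death processes}
For $f\in\BB$, consider the generator
\[
\LL f(\eta)=\int b(x,\eta)D_xf(\eta)\,\dd x+\sum_{x\in\eta}\big(f(\eta-\delta_x)-f(\eta)\big).
\]
The process is constructed graphically. Births are proposed at rate $K$ per unit volume. A proposal at $x$ carries a uniform mark in $[0,K]$ and is accepted if the mark is below the current value of $b(x,\cdot)$. Initial particles and proposals have independent unit-exponential lifetimes. For every measurable finite-range rate bounded by $K$, this defines a Markov semigroup $(T_t)$, and $T_tf=f+\int_0^tT_s\LL f\,\dd s$ for $f\in\BB$; see \cite{GK06} and \cite[Section 4]{JKSZ25}.

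\begin{assumptions}\label{ass:b}
The birth rate $b$ is measurable and translation invariant, and $b(x,\eta)$ depends only on $\eta_{B_R(x)}$. Moreover $0\le b\le K$ and $b\le K\kappa$, and some $\nu\in\GG_\theta$ is stationary for $(T_t)$.
\end{assumptions}

Detailed balance is the case $b=\kappa$. In general, the GNZ equations give
\begin{equation}\label{eq:linear}
\rho[\LL f]=\rho\Big[\int(b-\kappa)(x,\eta)\,D_xf(\eta)\,\dd x\Big],\qquad\rho\in\GG,\ f\in\BB .
\end{equation}

\begin{remark}
Irreversible examples are plentiful. Let $\kappa$ be bounded away from zero and uniformly Lipschitz in $x$, as for the area interaction, and put $b=\kappa-v\cdot\nabla_x\kappa$ with $|v|$ small. Let $\rho\in\GG_\theta$ and let $f$ be a smooth cylinder function. Integration by parts in \eqref{eq:linear} and the GNZ equations show that $\rho[\LL f]$ is the derivative of $\rho[f]$ under translation by $sv$. This derivative is zero. On each bounded open window, $f\mapsto\rho[\LL f]$ is a finite signed measure, so it vanishes on all of $\BB$. By Lemma~\ref{lem:unique} below, $\rho$ is stationary.
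\end{remark}

We use the finite-volume dynamics of \cite{JKSZ25}, with $b$ in place of $\kappa$. For a cube $\Lambda$, let $(T^\Lambda_t)$ be the process in $\Lambda$ with unit death rate and birth rate
\[
b_\Lambda(x,\xi)=\int b(x,\xi+\zeta)\,\nu(\eta_{\Lambda^c}\in\dd\zeta\mid\eta_\Lambda=\xi).
\]
This rate equals $b$ when $B_R(x)\subset\Lambda$. It is at most $K$, and it vanishes when $\kappa(x,\xi)=0$.

\subsection{Entropy and dissipation}
Write $I(\cdot|\cdot)$ for relative entropy and $I_\Lambda(\mu|\nu)=I(\mu_\Lambda|\nu_\Lambda)$. The specific relative entropy, or excess free energy, is
\[
\II(\mu|\nu)=\limsup_{n\to\infty}n^{-d}I_{[-n/2,n/2)^d}(\mu|\nu).
\]
Extend $\psi$ by $\psi(0,a')=a'$, and $\psi(a,0)=\infty$ for $a>0$. Then $\psi$ is homogeneous of degree one, and $\psi(a,a')\ge(\sqrt a-\sqrt{a'})^2$. The entropy dissipated by deaths under a law $\rho=f\nu_\Lambda$ is
\[
\JJ_\Lambda(\rho)=\nu_\Lambda\Big[\sum_{x\in\eta}\psi\big(f(\eta),f(\eta-\delta_x)\big)\Big].
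\]

\subsection{Main results}
Assumptions~\ref{ass:kappa} and~\ref{ass:b} are in force from now on. Put
\[
\varepsilon(t)=(\log(2+t))^{-1/(d-1)}\quad(d\ge2),\qquad\varepsilon(t)=(1+t)^{-1/5}\quad(d=1).
\]
The first theorem does not require the initial law to be translation invariant.

\begin{theorem}[Uniform decay]\label{thm:rate}
For all $\mu\in\DD$, all $t\ge0$ and all cubes $Q$ of side $n\ge1$,
\[
I_Q(\mu T_t|\nu)\le C\,|Q|\,\varepsilon(\min\{t,n\}).
\]
In particular, $\II(\mu T_t|\nu)\le C\varepsilon(t)$.
\end{theorem}

\begin{theorem}[The attractor]\label{thm:attractor}
Let $\mu$ be any probability measure on $\Omega$.
\begin{enumerate}[(i)]
\item Every sequence $t_k\to\infty$ has a subsequence along which $\mu T_{t_k}$ converges locally. Every weak limit point $\mu^*$ as $t\to\infty$ satisfies $\II(\mu^*|\nu)=0$.
\item If $\mu$ is translation invariant, then $\mu^*\in\GG_\theta$. In particular, all translation-invariant stationary measures are Gibbs.
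\item $\GG_\theta=\bigcap_{t\ge0}\DD_\theta T_t$, and $\GG_\theta$ attracts $\DD_\theta$ uniformly. On $\GG_\theta$, the semigroup extends to a continuous one-parameter group of affine homeomorphisms.
\end{enumerate}
\end{theorem}

By (iii), the dynamics permutes the pure phases, that is, the extreme points of $\GG_\theta$. Orbits are connected, so all pure phases are stationary if there are only countably many. The next theorem addresses the general case.

\begin{theorem}[Motion on the attractor]\label{thm:motion}\leavevmode
\begin{enumerate}[(i)]
\item If $d\le2$, then every measure in $\GG$ is stationary.
\item If $\rho\in\GG_\theta$ is not stationary, then for some $f\in\BB$,
\[
\liminf_{n\to\infty}\,n^{-(d+2)}\Var_\rho\Big(\sum_{z\in\Z^d\cap[0,n)^d}f\circ\theta_z\Big)>0 .
\]
\item For every $d\ge3$ there are $\kappa$ and $b$ that satisfy the assumptions for suitable $K,R$, that are both bounded away from zero, and for which the orbit $t\mapsto\rho T_t$ of some pure phase $\rho$ is periodic and not constant.
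\end{enumerate}
\end{theorem}

The exponent $d+2$ in (ii) is that of a massless free field. The birth rate in (iii) is translation invariant, of finite range and uniformly elliptic, like the rates of \cite{JKSZ25}, and the points carry no marks. Thus the conclusion of \cite{JKSZ25} that limit points are Gibbs survives without detailed balance, but for $d\ge3$ the conclusion that they are stationary does not.

\subsection{Generalizations and outlook}
The proofs of Theorems~\ref{thm:rate} and~\ref{thm:motion}(i) do not use translation invariance of $\kappa$, $b$ or $\nu$.

Several natural questions are not settled here. Without translation invariance of the initial law we obtain zero excess free energy, which is weaker than the Gibbs property; compare \cite[Question 1]{MT26}. We do not determine which phase a given initial law selects. We do not claim that $\varepsilon(t)$ is optimal. Finally, our results say nothing about birth rates that have no stationary Gibbs measure of finite range.

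\section{Proof strategy}\label{sec:strategy}

\subsection{Decay of the free energy}
We need three elementary facts. The second is a version of the finite speed of propagation of \cite{JKSZ25}.

\begin{lemma}\label{lem:regular}
We have $\GG\subset\DD$. The set $\DD$ is compact, and local and weak convergence coincide on it. It is preserved by $T_t$ and $T^\Lambda_t$, and $(t,\mu)\mapsto\mu T_t$ is continuous on $[0,\infty)\times\DD$. For any initial law $\mu$, the law $\mu_t^\circ$ of the particles born after time $0$ and alive at time $t$ belongs to $\DD$.
\end{lemma}

\begin{lemma}\label{lem:speed}
Let $Q$ be a cube, $Q_r$ its closed $r$-neighbourhood, and $r\ge R$. Consider two processes driven by the same proposals. Suppose that they have the same initial particles and lifetimes in $Q_r$, and that both use the rate $b$ at all points of $Q_{r-R}$. Then they agree in $Q$ throughout $[0,t]$, except with probability at most $C|Q|\e^{Ct-r/R}$.
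\end{lemma}

\begin{lemma}\label{lem:apriori}
Let $\mu,\mu'\in\DD$, let $\Delta$ be bounded, and let $\delta$ be the total variation distance between $\mu_\Delta$ and $\mu'_\Delta$. Then
\[
I_\Delta(\mu|\nu)\le C|\Delta^+|,\qquad I_\Delta(\mu|\nu)\le I_\Delta(\mu'|\nu)+2+C|\Delta^+|\sqrt\delta .
\]
\end{lemma}

The rate follows from one dynamical and one static inequality.

\begin{proposition}\label{prop:dissipation}
Let $\mu\in\DD$, let $\Lambda$ be a cube, and put $\rho_t=\mu_\Lambda T^\Lambda_t$. For $0\le s\le t$,
\[
I_\Lambda(\rho_t|\nu)+\int_s^t\JJ_\Lambda(\rho_u)\,\dd u\le I_\Lambda(\rho_s|\nu).
\]
\end{proposition}

\begin{proposition}\label{prop:static}
Let $\Lambda$ be a cube of side $n$, let $R\le\ell\le\sqrt n$, and put $\Gamma_\ell=C\ell^{2d+2}\e^{C\ell^{d-1}}$. Every $\rho\in\DD$ supported in $\Lambda$ satisfies
\[
I_\Lambda(\rho|\nu)\le C|\Lambda|/\ell+\Gamma_\ell\,\JJ_\Lambda(\rho).
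\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
If $\min\{t,n\}$ is bounded by a constant, the claim follows from Lemma~\ref{lem:apriori}. So assume that it is large. Let $\Lambda$ be the cube of side $4n$ concentric with $Q$. Choose $c_0\in(0,1]$ so small that, for $s\le c_0n$, Lemma~\ref{lem:speed} with $r=n$ gives the bound $Cn^d\e^{-n/(2R)}$. By Lemma~\ref{lem:apriori}, and because $I_Q\le I_\Lambda$,
\begin{equation}\label{eq:transfer}
I_Q(\mu T_s|\nu)\le I_\Lambda(\mu_\Lambda T^\Lambda_s|\nu)+C,\qquad\mu\in\DD,\ s\le c_0n .
\end{equation}
Let $\rho_u=\mu_\Lambda T^\Lambda_u$. Propositions~\ref{prop:dissipation} and~\ref{prop:static} and Lemma~\ref{lem:apriori} give
\[
s\,I_\Lambda(\rho_s|\nu)\le\int_0^sI_\Lambda(\rho_u|\nu)\,\dd u\le Cs|\Lambda|/\ell+C\,\Gamma_\ell|\Lambda| .
\]
For $d\ge2$ take $\ell=c(\log s)^{1/(d-1)}$, with $c$ so small that $\Gamma_\ell\le C\sqrt s$. For $d=1$ take $\ell=s^{1/5}$. In both cases $R\le\ell\le\sqrt{4n}$ for large $s\le c_0n$, and we obtain $I_Q(\mu T_s|\nu)\le Cn^d\varepsilon(s)$. Apply this with $s=\min\{t,c_0n\}$ and the initial law $\mu T_{t-s}\in\DD$.
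\end{proof}

\subsection{The attractor property}
We use two more lemmas. The first is one half of the Gibbs variational principle. Its proof is short enough to include.

\begin{lemma}\label{lem:variational}
If $\mu\in\DD_\theta$ and $\II(\mu|\nu)=0$, then $\mu\in\GG_\theta$.
\end{lemma}

\begin{lemma}\label{lem:unique}
Let $(\rho_s)_{0\le s\le t}$ be a continuous path in $\DD$ with $\rho_s[f]=\rho_0[f]+\int_0^s\rho_u[\LL f]\,\dd u$ for all $f\in\BB$. Then $\rho_t=\rho_0T_t$. In particular, $\rho\in\DD$ is stationary if and only if $\rho[\LL f]=0$ for all $f\in\BB$. This lemma does not require the existence of $\nu$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:attractor}]
\emph{Limit points.} Fix $s\ge0$ and a cube $Q$. Erase the surviving initial particles at time $t-s$, and run the erased and the original configuration with the same proposals. The probability that an initial particle in $Q_r$ is alive at time $t-s$ tends to zero as $t\to\infty$. Apply Lemma~\ref{lem:speed}, and let first $t\to\infty$ and then $r\to\infty$. This gives
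\begin{equation}\label{eq:erase}
\big\|(\mu T_t)_Q-(\mu^\circ_{t-s}T_s)_Q\big\|_{\mathrm{TV}}\longrightarrow0\qquad(t\to\infty).
\end{equation}
With $s=0$, compactness of $\DD$ yields locally convergent subsequences. For general $s$, compactness and the continuity of $T_s$ show that $\mu^*\in\DD T_s$. If $\mu$ is translation invariant, then so is $\mu_t^\circ$, and $\mu^*\in\DD_\theta T_s$. Theorem~\ref{thm:rate} now gives $\II(\mu^*|\nu)\le C\varepsilon(s)$ for every $s$, which proves (i). Lemma~\ref{lem:variational} gives (ii).

In the same way, $\bigcap_t\DD_\theta T_t\subset\GG_\theta$. The sets $\DD_\theta T_t$ are compact and decreasing, so they eventually lie in any neighbourhood of $\GG_\theta$.

\emph{Invariance of $\GG_\theta$.} Let $\rho\in\GG_\theta$, and let $\Lambda$ be a cube of side $4n$. Given the configuration in a boundary layer of $\Lambda$ of width $2R$, the rest of $\Lambda$ has the same law under $\rho$ and under $\nu$. The chain rule and Lemma~\ref{lem:apriori} give $I_\Lambda(\rho|\nu)\le Cn^{d-1}$. By Proposition~\ref{prop:dissipation} and \eqref{eq:transfer}, $\II(\rho T_t|\nu)=0$. Hence $\rho T_t\in\GG_\theta$.

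\emph{Reversing time.} Define
\[
b^-=\kappa-(b-\kappa)/K .
\]
Then $0\le b^-\le2\kappa$, so $b^-$ satisfies the bounds in Assumptions~\ref{ass:b} with $2K$ in place of $K$. Let $\LL^-$ and $T^-$ be its generator and semigroup. By \eqref{eq:linear},
\begin{equation}\label{eq:reverse}
\rho[\LL^-f]=-K^{-1}\rho[\LL f],\qquad\rho\in\GG,\ f\in\BB .
\end{equation}
By Lemma~\ref{lem:unique}, $\nu$ is stationary for $T^-$. By the previous step, $T^-$ preserves $\GG_\theta$.

Let $\rho\in\GG_\theta$. The path $s\mapsto\rho T_{t-s/K}$, $0\le s\le Kt$, stays in $\GG_\theta$. By \eqref{eq:reverse}, it solves the forward equation for $\LL^-$. Lemma~\ref{lem:unique} gives $\rho T_tT^-_{Kt}=\rho$. Likewise $s\mapsto\rho T^-_{K(t-s)}$ solves the forward equation for $\LL$, so $\rho T^-_{Kt}T_t=\rho$. Thus $T_t$ is an affine bijection of $\GG_\theta$ with inverse $T^-_{Kt}$. Both semigroups are jointly continuous. Finally $\GG_\theta=\GG_\theta T_t\subset\DD_\theta T_t$, which completes (iii).
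\end{proof}

\subsection{The dynamics on the attractor}
The next estimate plays the role of Bogoliubov's inequality in the proof of the Mermin--Wagner theorem \cite{MW66}. Let $C_i=i+[0,1)^d$ for $i\in\Z^d$.

\begin{proposition}\label{prop:current}
Let $\rho\in\GG$, and let $f\in\BB$ be $\FF_\Lambda$-measurable. Let $\varphi:\Z^d\to\R$ be finitely supported, with $\varphi_i=1$ whenever $C_i$ meets $\Lambda$. Then
\[
\rho[\LL f]^2\le C\,\Var_\rho(f)\sum_{|i-j|=1}(\varphi_i-\varphi_j)^2 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:motion}(i) and (ii)]
For $d\le2$, finite subsets of $\Z^d$ have capacity zero, so the sum can be made arbitrarily small. Thus $\rho[\LL f]=0$ for all $f\in\BB$, and Lemma~\ref{lem:unique} gives (i).

For (ii), Lemma~\ref{lem:unique} provides $f\in\BB$ with $\rho[\LL f]\ne0$. Let $S_n$ be the sum in the statement, so that $\rho[\LL S_n]=n^d\rho[\LL f]$. Take $\varphi$ equal to $1$ on a cube of side $3n$ that contains the window of $S_n$, and let it decrease linearly to $0$ over a distance $n$. For large $n$ we get $n^{2d}\rho[\LL f]^2\le Cn^{d-2}\Var_\rho(S_n)$.
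\end{proof}

Part (iii) is proved in Section~\ref{sec:rotor}.

\section{Basic properties of the dynamics}\label{sec:dynamics}

\begin{proof}[Proof of Lemma~\ref{lem:speed}]
A \emph{chain} is a sequence of proposals with increasing times in $[0,t]$ and consecutive distances at most $R$. By the Mecke formula, the expected number of chains of length $m$ that end in $Q$ is at most
\[
C|Q|\,(Ct)^m/m!\le C|Q|\,\e^{-m}\e^{C\e t}.
\]
In particular, their lengths are almost surely bounded.

A disagreement in $Q$ comes from a proposal in $Q$ that only one of the processes accepts. Suppose such a proposal lies in $Q_{r-R}$. Then the two configurations differ within distance $R$ of it, and hence inside $Q_r$. So an earlier proposal within distance $R$ was accepted by only one process. Tracing back, we reach a proposal outside $Q_{r-R}$. This produces a chain of length at least $r/R$ that ends in $Q$.
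\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
By the iterated GNZ equations, a Gibbs measure $\rho$ has factorial moment densities $\rho[\kappa(\xi|\eta)]$. These are at most $K^n$, and they vanish unless $\kappa(\xi|\emptyset)>0$. Hence $\GG\subset\DD$.

The Janossy densities of laws in $\DD$ are bounded by the $\lambda_\Lambda$-integrable function $K^{N_\Lambda}$. Weak-$*$ compactness, a diagonal argument and Kolmogorov's extension theorem give every sequence in $\DD$ a locally convergent subsequence. The limit is in $\DD$, because admissibility is a local property and the moment bounds pass to the limit after truncation. This proves compactness and the equivalence of the two modes of convergence.

The configuration at time $t$ is contained in the union of two independent processes: an $\e^{-t}$-thinning of the initial configuration, and the living proposals, which are Poisson with intensity $K(1-\e^{-t})$. By the binomial theorem, the Ruelle bound is preserved. It also holds for $\mu_t^\circ$.

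For admissibility, order a finite set of living particles by birth time. Each particle born after time $0$ was born in the presence of its predecessors, at a point where $\kappa>0$. Now apply Assumptions~\ref{ass:kappa}(iii). These arguments apply to $T^\Lambda_t$ as well.

Finally, let $f\in\BB$ be $\FF_Q$-measurable. By Lemma~\ref{lem:speed}, $T_tf$ is the uniform limit of the local functions $\eta\mapsto T_tf(\eta_{Q_r})$. So $\mu\mapsto\mu T_t[f]$ is continuous on $\DD$. Since $|\LL f|\le2\|f\|_\infty(K|Q|+N_Q)$, it is also Lipschitz in $t$, uniformly on $\DD$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unique}]
Let $f\in\BB$ be $\FF_Q$-measurable, and let $\Lambda=Q_r$ with $r\ge2R$. Let $(S_u)$ be the jump process in $\Lambda$ with birth rate $b(x,\eta_\Lambda)$, and let $\LL'$ be its generator. Put $g_s=S_{t-s}f$. The backward equation gives $\partial_sg_s=-\LL'g_s$, and hence
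\[
\rho_{s+h}[g_{s+h}]-\rho_s[g_s]=\int_s^{s+h}\big(\rho_u[\LL g_{s+h}]-\rho_s[\LL'g_u]\big)\,\dd u .
\]
The functions $\LL g_u$ and $\LL'g_u$ are $\FF_{\Lambda^+}$-measurable, pointwise continuous in $u$, and bounded by a multiple of $1+N_\Lambda$. The marginals of $\rho_u$ on $\Lambda^+$ are Lipschitz in total variation and have bounded second moments. So $s\mapsto\rho_s[g_s]$ is Lipschitz, with right derivative
\[
\rho_s\Big[\int_{\Lambda\setminus Q_{r-R}}\big(b(x,\eta)-b(x,\eta_\Lambda)\big)D_xg_s(\eta)\,\dd x\Big].
\]
For $x\notin Q_{r-R}$, Lemma~\ref{lem:speed} gives $|D_xg_s|\le C\|f\|_\infty|Q|\e^{Ct-r/R}$. Therefore $\rho_t[f]-\rho_0[S_tf]\to0$ as $r\to\infty$. By the same lemma, $S_tf\to T_tf$ uniformly.
\end{proof}

\section{Entropy estimates}\label{sec:entropy}

For bounded $\Delta$ put
\[
V_\Delta(\eta)=\log K\sum_{x\in\eta_\Delta}\big(1+\eta(B_R(x))\big).
\]
The Ruelle bound gives
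\begin{equation}\label{eq:V}
\mu[V_\Delta^2]\le C(|\Delta|+|\Delta|^2),\qquad\mu\in\DD .
\end{equation}
Let $\xi$ be a configuration of $n$ points in $\Delta$, and let $\zeta$ be a configuration outside $\Delta$ with $\kappa(\xi|\zeta)>0$. Assumptions~\ref{ass:kappa}(iii) imply
\begin{equation}\label{eq:lowerkappa}
\log\big(K^n/\kappa(\xi|\zeta)\big)\le V_\Delta(\xi+\zeta).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:apriori}]
The Janossy density of $\nu$ on $\Delta$ is
\[
\nu\big[\kappa(\xi|\eta)\1_{N_\Delta=0}\big]\ge\kappa(\xi|\emptyset)\,\nu(N_{\Delta^+}=0)\ge\kappa(\xi|\emptyset)\,\e^{-K|\Delta^+|}.
\]
That of $\mu$ is at most $K^n$ and vanishes when $\kappa(\xi|\emptyset)=0$. So $f=\dd\mu_\Delta/\dd\nu_\Delta$ exists, and by \eqref{eq:lowerkappa},
\[
\log f\le W:=K|\Delta^+|+V_\Delta .
\]
Together with \eqref{eq:V}, this proves the first bound.

Let $f'$ be the density of $\mu'_\Delta$. Separating the cases $f\le2f'$ and $f>2f'$, we find
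\[
f\log f\le f'\log_+(2f')+2W(f-f')_+ .
\]
The first term has $\nu$-integral at most $I_\Delta(\mu'|\nu)+2$. By Cauchy--Schwarz, the second has $\nu$-integral at most $2(\mu[W^2]\,\delta)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:variational}]
Fix concentric cubes $B$ and $\Delta\supset B^+$. Tile a cube $Q$ by $k^d$ translates $\Delta_i$ of $\Delta$, with inner cubes $B_i$, and let $\Sigma=Q\setminus\bigcup_iB_i$. Under $\nu$ and given $\eta_\Sigma$, the $\eta_{B_i}$ are independent. Their laws $\gamma_i$ depend only on $\eta_{\Delta_i\setminus B_i}$. We use the chain rule, the superadditivity of entropy with respect to a product measure, and convexity, in this order:
\[
I_Q(\mu|\nu)\ge\sum_i\mu\big[I\big(\mu(\eta_{B_i}\in\cdot\,|\FF_\Sigma)\,\big|\,\gamma_i\big)\big]\ge\sum_i\mu\big[I\big(\mu(\eta_{B_i}\in\cdot\,|\FF_{\Delta_i\setminus B_i})\,\big|\,\gamma_i\big)\big].
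\]
By translation invariance, the $k^d$ terms on the right are equal. Since $\II(\mu|\nu)=0$, they vanish. Letting $\Delta\uparrow\R^d$ gives the DLR equation in $B$.
\end{proof}

\section{Entropy dissipation without reversibility}\label{sec:dissipation}

\begin{proof}[Proof of Proposition~\ref{prop:dissipation}]
By the semigroup property we may take $s=0$. Let $r(\eta,\dd\eta')$ be the jump kernel of $T^\Lambda$, and let $q(\dd\eta,\dd\eta')=\nu_\Lambda(\dd\eta)\,r(\eta,\dd\eta')$. This is a finite measure. For bounded $\FF_\Lambda$-measurable $g$, the definition of $b_\Lambda$ and the stationarity of $\nu$ give
\[
\int\big(g(\eta')-g(\eta)\big)\,\dd q=\nu[\LL g]=0 .
\]
So the two marginals of $q$ coincide.

By Lemmas~\ref{lem:regular} and~\ref{lem:apriori}, $\rho_u=f_u\nu_\Lambda$. The forward equation reads $f_t=f_0+\int_0^t\dot f_u\,\dd u$ in $L^1(\nu_\Lambda)$, where $\dot f_u$ is defined by
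\[
\nu_\Lambda[g\dot f_u]=\int f_u(\eta)\big(g(\eta')-g(\eta)\big)\,\dd q .
\]
The $L^1$-norm of $\dot f_u$ is at most $4K|\Lambda|$. By Fubini's theorem we may choose versions for which $u\mapsto f_u(\eta)$ is absolutely continuous for almost every $\eta$.

We truncate the entropy as in \cite{DHS24}. Put
\[
\psi_m(a,a')=\int_{a'}^a\frac{a-v}{v}\,\1_{[1/m,m]}(v)\,\dd v,\qquad\Phi_m(a)=\psi_m(a,1).
\]
Then $\psi_m\uparrow\psi$. The functions $\Phi_m'$ and $G_m(a)=a\Phi_m'(a)-\Phi_m(a)$ are bounded and continuous, and
\[
a\big(\Phi_m'(a')-\Phi_m'(a)\big)=-\psi_m(a,a')+G_m(a')-G_m(a).
\]
Apply the chain rule, and use this identity with $a=f_u(\eta)$ and $a'=f_u(\eta')$. The terms with $G_m$ cancel, because $q$ has equal marginals. Hence
\[
\nu_\Lambda[\Phi_m(f_t)]+\int_0^t\!\!\int\psi_m\big(f_u(\eta),f_u(\eta')\big)\,\dd q\,\dd u=\nu_\Lambda[\Phi_m(f_0)].
\]
Let $m\to\infty$ by monotone convergence, and keep only the deaths in $q$.
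\end{proof}

\section{Bounding the free energy by the dissipation}\label{sec:static}

In the next two subsections, $B$ is a cube of side $\ell\ge R$, and $\gamma=\gamma_B^\zeta$ for an arbitrary boundary condition $\zeta$.

\subsection{A Poincar\'e inequality of surface order}
The following is a continuum form of the classical sweeping argument for lattice systems \cite{Ma99}. Put
\[
\mathcal E(h)=\gamma\Big[\sum_{x\in\xi}\big(h(\xi)-h(\xi-\delta_x)\big)^2\Big].
\]

\begin{lemma}\label{lem:poincare}
For all $h\in L^2(\gamma)$, we have $\Var_\gamma(h)\le4\ell^2\e^{10KR\ell^{d-1}}\mathcal E(h)$.
\end{lemma}

\begin{proof}
Cut $B$ along the first coordinate into $m=\lfloor\ell/R\rfloor$ equal slabs $S_1,\dots,S_m$. Each has thickness at least $R$ and volume $v\le2R\ell^{d-1}$.

\emph{Emptying a slab.} Remove the $n$ points of $\xi$ in a slab $S$ in uniformly random order. Let $\Delta_k$ be the change of $h$ at the $(k+1)$-st removal. By Cauchy--Schwarz,
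\[
\big(h(\xi)-h(\xi_{S^c})\big)^2\le2\sum_{k=0}^{n-1}2^k\Delta_k^2 .
\]
A given ordered $(k+1)$-tuple of points is removed first with probability at most $1/k!$. Apply the GNZ equations to the first $k$ points, and use $\kappa\le K$. This bounds the mean of $\Delta_k^2\1_{n>k}$ by $(Kv)^k\mathcal E(h)/k!$. Therefore
\begin{equation}\label{eq:slab}
\gamma\big[(h(\xi)-h(\xi_{S^c}))^2\big]\le2\e^{2Kv}\mathcal E(h).
\end{equation}

\emph{Sweeping.} Let $\xi,\xi'$ be independent with law $\gamma$. For $1\le i\le m$, let $\xi^i$ equal $\xi'$ on the slabs before $S_i$, be empty on $S_i$, and equal $\xi$ on the slabs after $S_i$. Put $\xi^0=\xi$ and $\xi^{m+1}=\xi'$.

Given that $S_i$ is empty, the two sides of $S_i$ are independent under $\gamma$. Call their laws $\alpha$ and $\alpha'$. Whatever lies outside $S_i$, this slab is empty with conditional probability at least $\e^{-Kv}$. So the unconditioned laws of the two sides are at most $\e^{Kv}\alpha$ and $\e^{Kv}\alpha'$, and $\alpha\otimes\alpha'\le\e^{Kv}\gamma$. Hence the law of $\xi^i$ is at most $\e^{3Kv}\gamma$.

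Set $S_0=S_{m+1}=\emptyset$. Emptying $S_{i+1}$ in $\xi^i$ and emptying $S_i$ in $\xi^{i+1}$ give the same configuration. So $h(\xi)-h(\xi')$ is a sum of $2m$ terms of the form $\pm\big(h(\xi^i)-h(\xi^i_{S^c})\big)$. By \eqref{eq:slab},
\[
2\Var_\gamma(h)\le(2m)^2\,\e^{3Kv}\cdot2\e^{2Kv}\mathcal E(h).\qedhere
\]
\end{proof}

\subsection{From variance to entropy}
Conditional densities in a box need not be bounded, so the Poincar\'e inequality alone does not control their entropy. We handle their large values with Wu's inequality \cite[Theorem 1.1]{Wu00}. It states that, for the Poisson process $\pi$ of intensity $K$ in $B$ and any positive $G\in L^1(\pi)$,
\begin{equation}\label{eq:wu}
\pi[G\log G]-\pi[G]\log\pi[G]\le K\int_B\pi\big[\psi(G(\xi+\delta_x),G(\xi))\big]\,\dd x .
\end{equation}

\begin{lemma}\label{lem:box}
Let $\rho=f\gamma$ be a probability measure, and let $J=\gamma\big[\sum_{x\in\xi}\psi(f(\xi),f(\xi-\delta_x))\big]$. Then
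\[
I(\rho|\gamma)\le C+C|B|^{-2}\rho\big[V_B(\xi+\zeta)^2\big]+\Gamma_\ell J .
\]
\end{lemma}

\begin{proof}
We have $\gamma[\sqrt f]\le1$. Hence $f\le12(\sqrt f-\gamma[\sqrt f])^2$ on $\{f>2\}$. Lemma~\ref{lem:poincare} and the bound $\mathcal E(\sqrt f)\le J$ give
\begin{equation}\label{eq:tail}
\rho(f>2)\le C\ell^2\e^{C\ell^{d-1}}J .
\end{equation}

Let $w=\dd\gamma/\dd\pi$. Then $w(\xi+\delta_x)\le w(\xi)\le\e^{K|B|}$. By \eqref{eq:lowerkappa}, $-\log w(\xi)\le V_B(\xi+\zeta)$ wherever $w>0$. Put
\[
g=fw,\qquad A=2\e^{K|B|},\qquad G=\max\{g,A\},
\]
and note that $\{g>A\}\subset\{f>2\}$. Since $\pi[G]\le A+1$, the left side of \eqref{eq:wu} is at least $\rho[\log_+(g/A)]-2$.

For the right side, let a superscript $+$ denote evaluation at $\xi+\delta_x$. If $g^+\le g$, then
\[
\psi(G^+,G)\le G-G^+\le g\,\1_{g>A}.
\]
If $g<g^+\le A$, then $\psi(G^+,G)=0$. In the remaining case, $G^+=g^+\ge G\ge w^+f$. The function $\psi(a,\cdot)$ decreases on $[0,a]$, so
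\[
\psi(G^+,G)\le\psi(w^+f^+,w^+f)=w^+\psi(f^+,f).
\]
By the Mecke formula, $K\int_B\pi[w^+\psi(f^+,f)]\,\dd x=J$. Thus \eqref{eq:wu} gives
\[
\rho[\log_+(g/A)]\le2+J+K|B|\,\rho(f>2).
\]

On $\{f>2\}$ write $\log f=\log(g/A)+\log A-\log w$. Elsewhere use $\log f\le\log2$. With $U=C|B|+V_B(\xi+\zeta)$, we obtain
\[
I(\rho|\gamma)\le3+J+\rho[U\1_{f>2}]\le3+J+|B|^{-2}\rho[U^2]+|B|^2\rho(f>2).
\]
Now insert \eqref{eq:tail}.
\end{proof}

\subsection{Combining the boxes}

\begin{proof}[Proof of Proposition~\ref{prop:static}]
Place a maximal grid of cubes of side $\ell+4R$ in $\Lambda$, and let $B_i$ be the concentric cubes of side $\ell$. The complement $\Sigma=\Lambda\setminus\bigcup_iB_i$ satisfies
\[
|\Sigma^+|\le C(n^d/\ell+\ell n^{d-1})\le C|\Lambda|/\ell .
\]
Under $\nu_\Lambda$ and given $\eta_\Sigma$, the $\eta_{B_i}$ are independent, with Gibbs kernels $\gamma_i$ as their laws. The chain rule and the tensorization of entropy for product measures give
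\[
I_\Lambda(\rho|\nu)\le I_\Sigma(\rho|\nu)+\sum_i\rho\big[I\big(\rho(\eta_{B_i}\in\cdot\,|\FF_{\Lambda\setminus B_i})\,\big|\,\gamma_i\big)\big].
\]
By Lemma~\ref{lem:apriori}, the first term is at most $C|\Lambda|/\ell$.

Apply Lemma~\ref{lem:box} to each conditional law. By \eqref{eq:V}, its first two terms have $\rho$-average at most $C$, and there are at most $|\Lambda|/\ell^d$ boxes. If $\rho=f\nu_\Lambda$, the conditional density in $B_i$ is $f/\gamma_i[f]$. By homogeneity of $\psi$, the $\rho$-average of the corresponding $J$ equals
\[
\nu_\Lambda\Big[\sum_{x\in\eta_{B_i}}\psi\big(f(\eta),f(\eta-\delta_x)\big)\Big].
\]
These quantities sum to at most $\JJ_\Lambda(\rho)$.
\end{proof}

\section{Fluctuations of the irreversible current}\label{sec:current}

\begin{proof}[Proof of Proposition~\ref{prop:current}]
Let $u=(b-\kappa)/\kappa$ where $\kappa>0$, and $u=0$ elsewhere. Then $|u|\le K$ and $u\kappa=b-\kappa$. For bounded $\Delta$ define the $\FF_{\Delta^+}$-measurable variable
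\[
X_\Delta(\eta)=\sum_{x\in\eta_\Delta}u(x,\eta-\delta_x)-\int_\Delta(b-\kappa)(x,\eta)\,\dd x .
\]
For every Gibbs measure $\rho$ and every bounded measurable $g$, the GNZ equations give
\begin{equation}\label{eq:ibp}
\rho[gX_\Delta]=\rho\Big[\int_\Delta(b-\kappa)(x,\eta)\,D_xg(\eta)\,\dd x\Big].
\end{equation}
This has two consequences. First, $\rho[X_\Delta|\FF_{\Delta^c}]=0$. Second, by \eqref{eq:linear}, $\rho[gX_\Delta]=\rho[\LL g]$ if $g$ is $\FF_\Delta$-measurable. In particular, $\nu[X_\Delta|\FF_\Delta]=0$.

Write $X_i=X_{C_i}$ and $k_{ij}=\rho[X_iX_j]$. The Ruelle bound gives $|k_{ij}|\le C$. By the first consequence, $k_{ij}=0$ if $C_i$ and $C_j$ are more than $R$ apart. We claim that
\begin{equation}\label{eq:rowsum}
\sum_jk_{ij}=0 .
\end{equation}

Let $\Delta$ be a union of unit cubes $C_j$ that contains every $C_j$ within distance $R$ of $C_i$. Let $\Delta'\supset\Delta^+$ be a cube. Since $\nu[X_{\Delta'}|\FF_{\Delta'}]=0$,
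\[
X_\Delta=-\nu[X_{\Delta'\setminus\Delta}\,|\,\FF_{\Delta'}]\qquad\nu\text{-almost surely}.
\]
The variable $X_{\Delta'\setminus\Delta}$ does not depend on $\eta_{C_i}$. By the DLR equations, $\eta_{C_i}$ is conditionally independent of $\eta_{C_i^c}$ given $\FF_{\Delta'\setminus C_i}$. So $X_\Delta$ agrees $\nu$-almost surely with an $\FF_{\Delta'\setminus C_i}$-measurable variable. By Lemma~\ref{lem:apriori} we have $\rho_{\Delta'}\ll\nu_{\Delta'}$, so the same holds $\rho$-almost surely. Hence $\rho[X_iX_\Delta]=0$, which is \eqref{eq:rowsum}.

Let $X=\sum_i\varphi_iX_i$. By \eqref{eq:rowsum} and the finite range of $k$,
\[
\rho[X^2]=-\frac12\sum_{i,j}k_{ij}(\varphi_i-\varphi_j)^2\le C\sum_{|i-j|=1}(\varphi_i-\varphi_j)^2 .
\]
By \eqref{eq:ibp}, $\rho[X]=0$ and $\rho[fX]=\rho[\LL f]$. Cauchy--Schwarz finishes the proof.
\end{proof}

\section{A rotating point process}\label{sec:rotor}

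We prove Theorem~\ref{thm:motion}(iii). Let $d\ge3$. The idea of rotating the ordered phases of an XY model is that of Maes and Shlosman \cite{MS11}. Here the spins have to be encoded in unmarked points, and the rotation has to be produced although no particle ever moves. All balls in this section are open.

\subsection{The interaction}
Let $U=\{v\in\R^d:|v|<1,\ v_d>0\}$. A point $x$ of $\eta$ is a \emph{base} if $\eta$ has a point in $x+U$. A base $x$ is a \emph{hub} if
\begin{itemize}
\item the ball of radius $2$ around $x$ contains exactly two points of $\eta$, and
\item no other base is at distance less than $3$ from $x$.
\end{itemize}
The second point $y$ in the ball is the \emph{hand} of $x$. The \emph{angle} $\sigma_x$ is the argument of $(y-x)_1+\mathrm i(y-x)_2$; we put $\sigma_x=0$ if this number vanishes. Whether $x$ is a hub, and its angle, depend only on the points at distance less than $4$ from $x$.

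Rotate the hand of a hub about that hub, in the first two coordinates. This changes neither the set of bases nor the set of hubs. Indeed, before and after the rotation, the hand is at distance greater than $1$ from all points but its hub, and at distance greater than $2$ from all other bases. It also stays in $x+U$, and it is never a base.

For bounded $\Lambda$, let $\Phi^\Lambda_\alpha$ rotate the hands of all hubs in $\Lambda$ by $\alpha$, and let $\Phi_\alpha$ rotate all hands. For a fixed labelling of hubs and hands, rotating any set of hands preserves Lebesgue measure. So $\Phi^\Lambda_\alpha$ preserves $\lambda_{\Lambda'}$ for every large cube $\Lambda'$, whatever the configuration outside $\Lambda'$.

With parameters $m,\beta>0$ to be chosen, define the energy of a finite configuration by
\[
H(\eta)=-m\,\#\{\text{hubs}\}-\beta\sum_{\substack{\{x,x'\}\text{ distinct hubs}\\|x-x'|\le40\sqrt d}}\cos(\sigma_x-\sigma_{x'}).
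\]
Hubs are at distance at least $3$ from each other. So $D_xH$ is bounded and has finite range. Hence $\kappa=\e^{-D_xH}$ extends to $\Omega$, is bounded away from zero, and satisfies Assumptions~\ref{ass:kappa} for suitable $K$ and $R$.

\subsection{Long-range order}
We use two results on the ferromagnetic XY model.
\begin{itemize}
\item Ginibre \cite{Gi70}: the correlations $\langle\cos(\sigma_i-\sigma_j)\rangle$ are non-negative and increase with the couplings.
\item Dario and Garban \cite[Theorem 1.1]{DG23}: for $d\ge3$ there are $\beta<\infty$ and $p<1$ with the following property. Consider the nearest-neighbour XY model at inverse temperature $\beta$ on the open sites of Bernoulli$(p)$ site percolation on $\Z^d$, in the infinite-volume limit with free boundary conditions. Then $\mathbb E_p\langle\cos(\sigma_i-\sigma_j)\rangle\ge c_*>0$ for all $i\ne j$.
\end{itemize}
Fix such $\beta$ and $p$. Tile $\R^d$ by the cells $20i+[0,20)^d$, and let $M_i$ be the sum of $\e^{\mathrm i\sigma_x}$ over the hubs $x$ in cell $i$. This is a bounded local function.

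\begin{lemma}\label{lem:order}
For large $m$, there is a $\Phi$-invariant $\nu\in\GG_\theta$, and there is a pure phase $\rho$ with $\rho[M_0]\ne0$.
\end{lemma}

\begin{proof}
On the torus of side $20n$, let $\nu_n$ have density proportional to $\e^{-H}$ with respect to the unit Poisson process. It is invariant under translations and under $\Phi$. As in Lemma~\ref{lem:regular}, a subsequence converges locally to some $\nu$. The invariances and the GNZ equations pass to the limit, so $\nu\in\GG_\theta$ and $\nu$ is $\Phi$-invariant.

Call a cell \emph{occupied} if it contains a hub. Fix a cell with centre $z$, and condition on the configuration outside the ball of radius $5$ around $z$. This determines all hubs outside the cell, their angles, and their energy $H_0$. If the cell is not occupied, then $H=H_0$.

Suppose instead that the ball contains exactly two points, $x$ with $|x-z|<1$ and $y\in x+U$. This event has Poisson probability $c_d>0$. On it $x$ is a hub, and $H\le H_0-m+C_d\beta$. So the conditional probability that the cell is not occupied is at most $c_d^{-1}\e^{C_d\beta-m}$. Choose $m$ such that this is at most $1-p$. Then, under $\nu_n$, the occupied cells dominate Bernoulli$(p)$ site percolation.

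Given everything except the angles, the angles form a ferromagnetic XY model on the hubs. Any two hubs in adjacent cells are coupled with strength $\beta$. Choose one hub in each occupied cell. By Ginibre's inequality we may discard all other hubs, all couplings between non-adjacent cells, and all cells outside a fixed box. We may then replace the occupied cells by the Bernoulli sites. Let $n\to\infty$, and then let the box grow. This gives
\[
\operatorname{Re}\nu[M_i\overline{M_j}]\ge c_*\qquad\text{for all }i\ne j .
\]

By the ergodic theorem, the spatial averages of the $M_i$ converge to a limit $M_\infty$, and $\nu[|M_\infty|^2]\ge c_*$. The number of hubs per unit volume is bounded, so $M_\infty$ is invariant under all translations of $\R^d$. The ergodic components of $\nu$ are pure phases, and almost every component $\rho$ has $M_\infty=\rho[M_0]$ almost surely. Hence $\rho[M_0]\ne0$ for some pure phase.
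\end{proof}

\subsection{The birth rate}
For a hub $x$, let $F_x=\partial H/\partial\sigma_x$. This is a bounded local function. Define
\[
u(y,\eta)=\begin{cases}F_x(\eta+\delta_y)&\text{if $y$ is the hand of a hub $x$ in $\eta+\delta_y$},\\0&\text{otherwise}.\end{cases}
\]
Choose $\omega>0$ with $\omega\|u\|_\infty\le1/2$, and put
\[
b=\kappa\,(1+\omega u).
\]
This rate is translation invariant, has finite range, and is bounded above and away from zero.

\begin{lemma}\label{lem:rotation}
For all $\rho\in\GG$ and $f\in\BB$, the map $\alpha\mapsto\rho[f\circ\Phi_\alpha]$ is smooth, and
\[
\rho[\LL f]=\omega\,\frac{\dd}{\dd\alpha}\rho[f\circ\Phi_\alpha]\Big|_{\alpha=0}.
\]
\end{lemma}

\begin{proof}
Let the cube $\Lambda$ contain the $1$-neighbourhood of the window of $f$, so that $f\circ\Phi_\alpha=f\circ\Phi^\Lambda_\alpha$. Use the DLR equations in a larger cube and change variables:
\[
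\rho[f\circ\Phi_\alpha]=\rho\big[f\exp(H-H\circ\Phi^\Lambda_{-\alpha})\big].
\]
The exponent is a sum of boundedly many terms, each smooth in $\alpha$. So the expression is smooth, and its derivative at $0$ is $\rho\big[f\sum_xF_x\big]$, where the sum runs over the hubs in $\Lambda$.

Let $u_\Lambda$ be defined like $u$, but only for hubs in $\Lambda$. It equals $u$ for $y$ in the window of $f$. By \eqref{eq:linear} and the GNZ equations,
\[
\omega^{-1}\rho[\LL f]=\rho\Big[f\sum_xF_x\Big]-\rho\Big[f\int\kappa(y,\eta)\,u_\Lambda(y,\eta)\,\dd y\Big].
\]
Fix $\eta$ and $x\in\eta_\Lambda$. The set of $y$ such that $x$ is a hub of $\eta+\delta_y$ with hand $y$ is a union of circles of the rotation about $x$. On each circle, $\kappa u=-\partial\kappa/\partial\sigma_x$, which integrates to zero. So the last term vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:motion}(iii)]
By Lemmas~\ref{lem:rotation} and~\ref{lem:unique}, the $\Phi$-invariant measure $\nu$ of Lemma~\ref{lem:order} is stationary. So Assumptions~\ref{ass:b} hold after enlarging $K$ and $R$. Let $\rho$ be the pure phase of Lemma~\ref{lem:order}. By Theorem~\ref{thm:attractor}, $\rho_t=\rho T_t$ is Gibbs for all $t$.

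For $f\in\BB$ and $k\in\Z$, put
\[
f_k=\frac1{2\pi}\int_0^{2\pi}\e^{-\mathrm ik\alpha}f\circ\Phi_\alpha\,\dd\alpha .
\]
This function is bounded and local, and $f_k\circ\Phi_\alpha=\e^{\mathrm ik\alpha}f_k$. Lemma~\ref{lem:rotation} gives $\frac{\dd}{\dd t}\rho_t[f_k]=\mathrm ik\omega\,\rho_t[f_k]$. Hence the continuous functions $\alpha\mapsto\rho_t[f\circ\Phi_\alpha]$ and $\alpha\mapsto\rho[f\circ\Phi_{\alpha+\omega t}]$ have the same Fourier coefficients. Therefore
\[
\rho T_t=\rho\circ\Phi_{\omega t}^{-1},\qquad t\ge0 .
\]
In particular, $\rho T_t[M_0]=\e^{\mathrm i\omega t}\rho[M_0]$ with $\rho[M_0]\ne0$. The orbit is periodic with minimal period $2\pi/\omega$.
\end{proof}

\end{document}
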